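\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Rr}{\mathbb R}
\newcommand{\nv}{\mathbf n}
\newcommand{\uv}{\mathbf u}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Nn}{\mathcal N}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Asymptotically sharp bounds for energies of tangent unit-vector fields on convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $M(h)$ be the infimum of the Dirichlet energy over a homotopy class $h$ of tangent unit-vector fields on a convex polyhedron. We prove that $M(h)=\Phi(h)+O(\Phi(h)^{1/2})$, where $\Phi$ is a norm of the homotopy invariants, given by a minimal connection problem for spheres in the interior, hemispheres on the faces and pairs of lunes on the edges. The result holds for every convex polyhedron and every class. We also show that the exponent $\half$ is optimal.

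\smallskip
\noindent{\bf Mathematics Subject Classifications (2020).} 58E20, 49Q20, 76A15.

\smallskip
\noindent{\bf Key Words.} Harmonic maps, liquid crystals, polyhedra, tangent boundary conditions, minimal connections, calibrations.

\section{Introduction}

Let $P\subset\Rr^3$ be a compact convex polyhedron. A unit-vector field $\nv$ on $P$ is \emph{tangent} if its values on each face are parallel to that face. No such field is continuous at a vertex, and we require continuity at all other points. These fields fall into infinitely many homotopy classes $h$, and we study
\[
M(h)=\inf_{\nv\in h}E[\nv],\qquad E[\nv]=\int_P|\nabla\nv|^2\,dV .
\]
We determine $M(h)$, for all $P$ and $h$, up to an error of the order of its square root, and we show that an error of this order does occur.

The problem was posed by Majumdar, Robbins and Zyskin \cite{mrz04}. It models a nematic liquid crystal in a polyhedral cell, $E$ being the one-constant Frank energy, and it arose in the design of bistable displays.

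Denote the vertices, closed edges and closed faces of $P$ by $v^a$, $E^b$ and $F^c$. Let $\nu^c$ be the outward normal of $F^c$. The great circle $C^c\subset S^2$ orthogonal to $\nu^c$ bounds the hemispheres $H^c_\pm=\{\pm\nu^c\cdot s>0\}$. We write $\phi^c$ for the azimuth about $\nu^c$ and $\omega$ for the area form of $S^2$. Let $S^a$ be the part in $P$ of a small sphere about $v^a$, oriented by the normal pointing away from $v^a$. We use the following homotopy invariants.

\smallskip
\noindent{\em Edge orientations.} These are the constant values of $\nv$ on the edges.

\noindent{\em Trapped areas.} These are the numbers $\Omega^a=\frac1{4\pi}\int_{S^a}\nv^*\omega$.

\noindent{\em Turning numbers.} For $v^a\in F^c$, put $\kappa^{ac}=\frac1{2\pi}\int_{\partial S^a\cap F^c}\nv^*d\phi^c$. Up to sign, this is the integer kink number of \cite{rz} plus a term fixed by the edge orientations.

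\smallskip
Stokes' theorem gives $\sum_a\Omega^a=0$, and $\sum_a\kappa^{ac}=0$ for each $c$. We take two results from the literature. The first is the classification of Robbins and Zyskin \cite{rz}, combined with their formula for the trapped area.
\begin{itemize}
\item[(A)] The invariants above determine the homotopy class. If two classes have the same edge orientations, their values of $\kappa^{ac}$, and of $\Omega^a-\half\sum_c\kappa^{ac}$, differ by integers. Every class contains a field which is locally Lipschitz away from the vertices and, near each vertex, constant along rays from it.
\item[(B)] Every tangent field of finite energy is a $W^{1,2}$-limit of homotopic tangent fields which are smooth away from the vertices \cite[Theorem 3.1]{mrz04}.
\end{itemize}

For a finitely supported measure $\mu$ of total mass zero, let $L(\mu)$ be the length of a minimal connection, ie the least value of $\sum_j|w_j||y_j-x_j|$ subject to $\sum_jw_j(\delta_{y_j}-\delta_{x_j})=\mu$. The minimum is attained with endpoints in the support of $\mu$, and with integer weights if $\mu$ is integer-valued. Brezis, Coron and Lieb \cite{bcl} proved that the infimum energy in $\Rr^3$, with prescribed degrees $\mu$ at point defects, is $8\pi L(\mu)$. The main theorem of \cite{mrz04} is the bound $M(h)\ge8\pi L(\sum_a\Omega^a\delta_{v^a})$, and that paper asks how sharp it is. It was improved in \cite{mrz08} to
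\begin{equation}\label{eq:old}
M(h)\ge E^-(h):=\sum_\sigma2A^\sigma L\Big(\sum_aw^{a\sigma}\delta_{v^a}\Big).
\end{equation}
Here $\sigma$ labels the sectors into which the circles $C^c$ cut $S^2$, $A^\sigma$ is the area of a sector, and $w^{a\sigma}$ is the degree with which $\nv|_{S^a}$ covers it. For rectangular prisms with sides $L_x\ge L_y\ge L_z$, it is also shown in \cite{mrz08} that $M\le C(L_x/L_z)^3E^-$. For reflection-symmetric classes on such prisms, the nonabelian invariants of \cite{mrz09} determine $M(h)$ within a factor equal to the ratio of the diagonal to $L_z$. To our knowledge, the leading behaviour of $M(h)$ over all classes has not been found for any polyhedron.

The bound \eqref{eq:old} lets each sector travel between the vertices independently of the others. It turns out that, to leading order, only whole spheres can cross the interior of $P$, only the hemispheres $H^c_\pm$ can travel on $F^c$, and lunes can travel only along edges.

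The paper is arranged as follows. The asymptotic formula, Theorem~\ref{thm:main}, is stated in Section~\ref{sec:formula}. Its two inequalities are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, which build on the calibration and dipole methods of \cite{bcl}. Section~\ref{sec:sharp} shows that the error term is optimal, and Section~\ref{sec:disc} compares the result with the earlier bounds. The constants $C$, and those implied by $O(\cdot)$, depend only on $P$ unless we say otherwise.

\section{Asymptotic formula for the minimal energy}\label{sec:formula}

\begin{defn}
A \emph{potential} $p=(\xi,\{\eta^c\})$ consists of a function $\xi$ on $P$ and a function $\eta^c$ on each face $F^c$. It is \emph{admissible} if
\begin{itemize}
\item[(i)] $\xi$ is $1$-Lipschitz on $P$;
\item[(ii)] $\xi+\eta^c$ and $\xi-\eta^c$ are $1$-Lipschitz on $F^c$;
\item[(iii)] on each edge $F^c\cap F^{c'}$, with $\theta\in(0,\pi)$ the angle between $\nu^c$ and $\nu^{c'}$, the function $\eta^c-\eta^{c'}$ is $2\theta/\pi$-Lipschitz and $\eta^c+\eta^{c'}$ is $2(\pi-\theta)/\pi$-Lipschitz.
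\end{itemize}
We set
\begin{equation}\label{eq:Phi}
\Phi(h)=\sup_{p\ \rm admissible}\Big(8\pi\sum_a\Omega^a\xi(v^a)+4\pi\sum_{a,c}\kappa^{ac}\eta^c(v^a)\Big).
\end{equation}
\end{defn}

\begin{thm}\label{thm:main}
For every convex polyhedron $P$ there is a constant $C$ such that, for every homotopy class $h$,
\[
|M(h)-\Phi(h)|\le C\,\Phi(h)^{1/2}.
\]
There is a polyhedron on which $M(h)\le\Phi(h)-C^{-1}\Phi(h)^{1/2}$ along a sequence of classes with $\Phi(h)\to\infty$.
\end{thm}

\begin{rem}
If we restrict \eqref{eq:Phi} to $\eta^c=0$, we recover the lower bound of \cite{mrz04}.
\end{rem}

We shall need the dual description of $\Phi$. A \emph{charge} $q=(\Omega,\{\kappa^c\})$ consists of finitely supported measures $\Omega$ on $P$ and $\kappa^c$ on $F^c$, each of total mass zero. It is \emph{integral} if all the $\kappa^c$ and $\Omega-\half\sum_c\kappa^c$ are integer-valued. Put
\[
\langle q,p\rangle=8\pi\int\xi\,d\Omega+4\pi\sum_c\int\eta^c\,d\kappa^c,\qquad
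\|q\|=\sup_{p\ \rm admissible}\langle q,p\rangle .
\]
The invariants of $h$ form a charge $q(h)$ supported at the vertices, and $\Phi(h)=\|q(h)\|$.

Charge is carried by arcs of the following \emph{types} $g$. Here $1_c$ denotes a unit entry in the component $\kappa^c$.
\begin{center}
\begin{tabular}{llll}
 & $g=(\Omega;\kappa)$ & carrier & tension $\tau_g$\\ \hline
sphere & $g_0=(1;0)$ & $P$ & $8\pi$\\
hemispheres & $g_{c\pm}=(\half;\pm1_c)$ & $F^c$ & $4\pi$\\
pair of lunes & $(0;1_c-1_{c'})$ & edge $F^c\cap F^{c'}$ & $8\theta$\\
pair of lunes & $(0;1_c+1_{c'})$ & edge $F^c\cap F^{c'}$ & $8(\pi-\theta)$
\end{tabular}
\end{center}
An \emph{arc} of type $g$ from $x$ to $y$, both in the carrier, has boundary $g(\delta_y-\delta_x)$ and cost $\tau_g|y-x|$. A \emph{network} $\Nn$ is a finite real combination of arcs, and it is \emph{integral} if its weights are integers. The boundary $\partial\Nn$ is defined by linearity, and $\cost\Nn$ is the sum of the costs multiplied by the absolute weights. Networks of this kind are related to the multi-material transport of \cite{mmt}.

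\begin{lem}\label{lem:dual}{\bf Duality.}
For every charge $q$,
\[
\|q\|=\inf_{\partial\Nn=q}\cost\Nn=\inf\Big\{\sum_g\tau_gL(\mu_g):\ \sum_gg\mu_g=q\Big\},
\]
where $\mu_g$ has mass zero and lies in the carrier of $g$. Moreover, $q$ bounds a network, integral if $q$ is integral, of cost at most
\begin{equation}\label{eq:crude}
8\pi L(\Omega)+8\pi\sum_cL(\kappa^c)\le C\|q\|.
\end{equation}
\end{lem}
\begin{proof}
The two infima agree, as one sees by grouping arcs according to type. Call their value $\|q\|'$. Minimal connections for $\mu_{g_{c+}}=\kappa^c$ and $\mu_{g_0}=\Omega-\half\sum_c\kappa^c$ give a network whose cost is at most the left side of \eqref{eq:crude}. For the boundary of a single arc, that left side is at most $C$ times the cost, so in general it is at most $C\|q\|'$. Thus $\|\cdot\|'$ is a norm.

Every linear functional on charges has the form $\langle\cdot,p\rangle$. It is dominated by $\|\cdot\|'$ if and only if its absolute value on the boundary of each arc is at most the cost, and this is exactly admissibility. The Hahn--Banach theorem gives $\|q\|=\|q\|'$.
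\end{proof}

Modulo $\half$, the number $\kappa^{ac}$ equals $\pm1/2\pi$ times the angle of $F^c$ at $v^a$, so it is bounded away from zero. By \eqref{eq:crude}, $\Phi(h)\ge1/C$. Additive constants can therefore be absorbed in $C\Phi^{1/2}$, and Theorem~\ref{thm:main} follows from Theorems~\ref{thm:lower}, \ref{thm:upper} and \ref{thm:sharp} below.

\section{Lower bound}\label{sec:lower}

We first construct a map which flattens a boundary layer onto the boundary while hardly increasing distances. It is used for both bounds.

\begin{lem}\label{lem:collapse}{\bf Collapsing the boundary layer.}
There is $\eps_0>0$ such that for each $0<\eps\le\eps_0$ there is a map $\rho:\Rr^3\to P$ with these properties.
\begin{itemize}
\item[(a)] $\rho$ is $(1+C\eps)$-Lipschitz, and $|\rho(x)-x|\le C\eps$ on $P$.
\item[(b)] If $\dist(x,F^c)\le\eps$, then $\rho(x)\in F^c$.
\item[(c)] If $x,y\in P$ are within $\eps$ of an edge with unit tangent $e$, then
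\[
|\rho(x)-\rho(y)|\le|e\cdot(x-y)|+C\eps|x-y|.
\]
\end{itemize}
In particular, $\rho$ maps each face and each edge into itself and fixes the vertices.
\end{lem}
\begin{proof}
It suffices to define $\rho$ on $P$, since we may precompose with the nearest-point projection onto $P$. Let $K$ be the tangent cone of $P$ at a vertex, which we take as origin. Choose $X$ with $X\cdot\nu^c\ge2$ for all faces of $K$, and let $\gamma(x)$ be the point of $K$ nearest to $x+\eps X$. The map $\gamma$ is $1$-Lipschitz and moves points of $K$ by $O(\eps)$.

Suppose $x\in K$ is within $\eps$ of a face of $K$. Then $x+\eps X$ lies beyond the plane of that face. Hence, for a suitable constant $A$, either $\gamma(x)$ lies in that face or it is within $A\eps$ of one of its two edges. We take $A$ so large that $\gamma$ also maps the $\eps$-neighbourhood of each edge into its $A\eps$-neighbourhood.

Surround the edges of $K$ by circular cones of a small half-angle $\delta$, which meet one another, and the faces not containing their axes, only at $0$. Let $r=\Lambda\eps$, with $\Lambda$ a large constant. Outside these cones, put $\psi(x)=(1-r/|x|)_+x$. In the cone about the edge with direction $e$, use cylindrical coordinates with $t=e\cdot x$, and put
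\[
\psi(t,\varrho,\varphi)=\big((t-r\cos\delta)_+,\,(\varrho-r\sin\delta)_+,\,\varphi\big).
\]
The formulas agree on the boundaries of the cones and each is $1$-Lipschitz. As $K$ is convex, $\psi:K\to K$ is $1$-Lipschitz. It preserves the faces and moves points by at most $r$. For large $\Lambda$, we have $\psi(x)=(e\cdot x-r\cos\delta)_+e$ on the whole $A\eps$-neighbourhood of the edge, since the points of this neighbourhood outside the cone have $|x|\le r\cos\delta$. So $\psi\circ\gamma$ satisfies (a) and (b) on $K$.

If $x$ is within $\eps$ of the edge, then
\[
\psi(\gamma(x))=(e\cdot x+\eps\,e\cdot X-r\cos\delta)_+\,e .
\]
Indeed, for $|x|\ge C\eps$ the projection onto $K$ agrees with the projection onto the dihedral wedge, which preserves the $e$-component. For $|x|\le C\eps$ both sides vanish if $\Lambda$ is large. This gives (c) on $K$.

Let $\rho_a$ be the map just constructed at $v^a$. Take a Lipschitz partition of unity $\{\alpha_a\}$ on $P$ such that $\alpha_a$ vanishes near every face not containing $v^a$, and put $\rho=\sum_a\alpha_a\rho_a$. For small $\eps$, $\rho_a$ maps the support of $\alpha_a$ into $P$. Convexity of $P$ and of its faces gives $\rho(P)\subset P$ and (b). Finally, (a) and (c) follow from
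\[
\rho(x)-\rho(y)=\sum_a\alpha_a(x)\big(\rho_a(x)-\rho_a(y)\big)+\sum_a\big(\alpha_a(x)-\alpha_a(y)\big)\big(\rho_a(y)-y\big).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:lower}
$M(h)\ge\Phi(h)-C(1+\Phi(h)^{1/2})$.
\end{thm}
\begin{proof}
Let $p$ be admissible and let $\nv\in h$ have finite energy $E$. By (B), we may take $\nv$ to be smooth away from the vertices. We shall prove that, for $0<\eps\le\eps_0$,
\begin{equation}\label{eq:goal}
\langle q(h),p\rangle\le E+C\big(\eps E+E^{1/2}+\eps^{-1}\big).
\end{equation}
The choice $\eps=\min(\eps_0,E^{-1/2})$ then gives $\Phi\le M+C(1+M^{1/2})$, which implies the theorem.

\smallskip\noindent{\em Step 0: potentials for the lunes.}
Consider an edge $F^c\cap F^{c'}$, and put $m=\theta/\pi$. The lunes $\Lambda_{\pm\pm}=H^c_\pm\cap H^{c'}_\pm$ (with independent signs) have area $2\pi(1-m)$ if the signs agree and $2\pi m$ otherwise. We claim that there are four $1$-Lipschitz functions $\zeta_\sigma$ on the edge, one for each lune $\Lambda_\sigma$, whose area-weighted averages over $H^c_\pm$ and $H^{c'}_\pm$ are, up to constants, $\xi\pm\eta^c$ and $\xi\pm\eta^{c'}$.

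Let a dot denote the derivative along the edge. The conditions on the averages are solved, for any function $u$, by
\begin{align*}
(1-m)\dot\zeta_{++}&=u,& m\dot\zeta_{+-}&=\dot\xi+\dot\eta^c-u,\\
(1-m)\dot\zeta_{--}&=u-\dot\eta^c-\dot\eta^{c'},& m\dot\zeta_{-+}&=\dot\xi+\dot\eta^{c'}-u.
\end{align*}
The requirements $|\dot\zeta_\sigma|\le1$ confine $u$ to four intervals. These meet in pairs, by the six inequalities in (ii) and (iii). So they have a common point, and we take for $u$ the largest left endpoint.

\smallskip\noindent{\em Step 1: smoothing.}
Let $U^c=\{x:\dist(x,F^c)<\eps/2\}$. For a function $f$, let $\hat f$ be the mollification of $f\circ\rho$ at radius $\eps/2$. By Lemma~\ref{lem:collapse}, $\hat\xi$ is defined on $\Rr^3$, $\hat\eta^c$ on $U^c$, and $\hat\zeta_\sigma$ on $U^c\cap U^{c'}$. If $f$ is $1$-Lipschitz, then
\[
|\nabla\hat f|\le\lambda:=1+C\eps,\qquad|\nabla^2\hat f|\le C/\eps .
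\]
Choose smooth cut-offs $0\le\chi^c\le1$, supported in $U^c$ and equal to $1$ near $F^c$, with $|\nabla^j\chi^c|\le C\eps^{-j}$ for $j=1,2$. As $I$ runs over sets of faces, the functions
\[
\chi_I=\prod_{c\in I}\chi^c\prod_{c\notin I}(1-\chi^c)
\]
form a partition of unity. If $I\ne\emptyset$ and $\chi_I\not\equiv0$, then the faces in $I$ intersect in a face, an edge or a vertex, and we name $I$ accordingly. If $I$ is a vertex $v^a$, then $\hat\xi=\xi(v^a)$ and $\hat\eta^c=\eta^c(v^a)$, $c\in I$, on $\bigcap_{c\in I}U^c$. The set $\Gamma=P\cap\bigcup_{c\ne c'}(U^c\cap U^{c'})$ is mapped by $\rho$ into the edges, so its volume is $O(\eps^2)$.

\smallskip\noindent{\em Step 2: the calibration.}
With $\vartheta$ the polar angle from $\nu^c$, put $\beta^c=(1-|\cos\vartheta|)\,d\phi^c$. This is a Lipschitz one-form on $S^2$, with $d\beta^c=\pm\omega$ on $H^c_\pm$ and $\beta^c=d\phi^c$ on $C^c$. For each lune of an edge with direction $e$, choose a Lipschitz one-form $\beta_\sigma$ with
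\[
d\beta_\sigma=\big(\mathbf 1_{\Lambda_\sigma}-|\Lambda_\sigma|/4\pi\big)\,\omega .
\]
One can take $\beta_\sigma=B\,d(e\cdot s)$, with $B$ a piecewise linear function of the azimuth about $e$.

We identify one-forms in $x$ with vectors. Define one-forms $V_I(x,s)$ in $x$, and two-forms $\Psi_I$ in $(x,s)$, by
\[
\begin{array}{lll}
I\text{ empty or a vertex:}&V_I=d\hat\xi,&\Psi_I=0;\\[2pt]
I=\{c\}:&V_I=d\hat\xi\pm d\hat\eta^c\ \ (s\in H^c_\pm),&\Psi_I=d\hat\eta^c\wedge\beta^c;\\[2pt]
I\text{ an edge:}&V_I=d\hat\zeta_\sigma\ \ (s\in\Lambda_\sigma),&\Psi_I=\sum_\sigma d\hat\zeta_\sigma\wedge\beta_\sigma .
\end{array}
\]
In every case $|V_I|\le\lambda$ and $d\Psi_I=-(V_I-d\hat\xi)\wedge\omega$. Put $V=\sum\chi_IV_I$ and $\Psi=\sum\chi_I\Psi_I$. We write $\nv^*$ also for the pull-back by $x\mapsto(x,\nv(x))$. The values of $V$ for $s$ on the circles $C^c$ are immaterial, because $\nv^*\omega=0$ almost everywhere on their preimages.

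Let $P'$ be $P$ with very small balls about the vertices removed. Near a vertex, $\hat\xi$ and $\hat\eta^c$ are constant and $\Psi=0$. Since $\nv^*\omega$ vanishes on the faces and $\nv$ is constant on the edges, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\begin{aligned}
\int_{P'}d\hat\xi\wedge\nv^*\omega&=-4\pi\sum_a\Omega^a\xi(v^a),\\
\int_{F^c\cap P'}d\hat\eta^c\wedge\nv^*d\phi^c&=2\pi\sum_a\kappa^{ac}\eta^c(v^a).
\end{aligned}
\end{equation}

On $F^c$ only the sets $I$ containing $c$ occur. If $I$ is $\{c\}$ or a vertex, then $\nv^*\Psi_I=d\hat\eta^c\wedge\nv^*d\phi^c$ there. If $I$ is an edge, write $\beta_\sigma|_{C^c}=b_\sigma d\phi^c+df_\sigma$, where $2\pi b_\sigma=\int_{H^c_+}d\beta_\sigma$ and $f_\sigma$ is a fixed Lipschitz function. Step 0 gives $\sum_\sigma b_\sigma d\hat\zeta_\sigma=d\hat\eta^c$. The remaining terms $\int_{F^c}\chi_I\,d\hat\zeta_\sigma\wedge d(f_\sigma\circ\nv)$ are $O(1/\eps)$, by integration by parts. Hence
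\[
\int_{\partial P'}\nv^*\Psi=2\pi\sum_{a,c}\kappa^{ac}\eta^c(v^a)+O(1/\eps).
\]
Applying Stokes' theorem to $\nv^*\Psi$ and using \eqref{eq:stokes}, we obtain
\[
\langle q(h),p\rangle=-2\int_PV\wedge\nv^*\omega+2\sum_IR_I+O(1/\eps),\qquad R_I=\int_Pd\chi_I\wedge\nv^*\Psi_I .
\]

Put $W=-V(x,\nv(x))/\lambda$, so that $|W|\le1$. Let $a_1,a_2\in\Rr^3$ be the pull-backs by $\nv$ of any positively oriented orthonormal coframe of $S^2$. Then $|\nabla\nv|^2=|a_1|^2+|a_2|^2$, and $\nv^*\omega$ corresponds to $a_1\times a_2$. Therefore
\begin{equation}\label{eq:defect}
D:=|\nabla\nv|^2-2W\cdot(a_1\times a_2)\ge|a_2-W\times a_1|^2 ,
\end{equation}
and
\begin{equation}\label{eq:identity}
\langle q(h),p\rangle=\lambda E-\lambda\int_PD+2\sum_IR_I+O(1/\eps).
\end{equation}

\smallskip\noindent{\em Step 3: the remainders.}
If $I$ is an edge, the integrand of $R_I$ is supported in $\Gamma$, so
\[
|R_I|\le C\eps^{-1}\int_\Gamma|\nabla\nv|\le CE^{1/2}.
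\]
For a face this estimate is too weak. We integrate by parts instead, as in the Ahlfors--Shimizu proof of Nevanlinna's first main theorem \cite{hayman}, and use $D$ to control the failure of conformality.

Let $I=\{c\}$. Then $R_I=\int_PA\cdot\nv^*\beta^c$, where $A=\nabla\chi_I\times\nabla\hat\eta^c$ is supported in $U^c$, vanishes near the vertices, and satisfies $|A|\le C/\eps$ and $|\nabla A|\le C/\eps^2$. Let $G_\pm=\mp\log(1+|\cos\vartheta|)$ on $H^c_\pm$, and $G_\pm=0$ elsewhere. These are bounded Lipschitz functions. On $H^c_\pm$,
\[
dG_\pm=k\,d\vartheta,\qquad\beta^c=k\sin\vartheta\,d\phi^c,\qquad k=\frac{\sin\vartheta}{1+|\cos\vartheta|}\le1 .
\]
Put $W_\pm=-(\nabla\hat\xi\pm\chi^c\nabla\hat\eta^c)/\lambda$. Then $|\nabla W_\pm|\le C/\eps$. On $(P\cap U^c)\setminus\Gamma$, we have $W=W_\pm$ wherever $\nv\in H^c_\pm$. Define
\[
Y=\nv^*\beta^c-\sum_\pm W_\pm\times\nabla(G_\pm\circ\nv).
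\]
Inequality \eqref{eq:defect}, in the coframe $(d\vartheta,\sin\vartheta\,d\phi^c)$, gives $|Y|\le D^{1/2}$ almost everywhere on $(P\cap U^c)\setminus\Gamma$. (Almost everywhere on $\{\nv\in C^c\}$, both $a_1$ and $\nabla(G_\pm\circ\nv)$ vanish, so the bound holds there too.) On $\Gamma\cap U^c$ we use $|Y|\le C|\nabla\nv|$. Now
\[
R_I=\int_PA\cdot Y+\sum_\pm\int_P(A\times W_\pm)\cdot\nabla(G_\pm\circ\nv).
\]
Since $U^c$ has volume $O(\eps)$, the divergence theorem shows that the last sum is $O(1/\eps)$, boundary terms included. Thus
\[
|R_I|\le C\eps^{-1/2}\Big(\int_PD\Big)^{1/2}+CE^{1/2}+C/\eps .
\]
In \eqref{eq:identity} the first of these terms is absorbed by $-\lambda\int D$, at the price of a further $C/\eps$. This proves \eqref{eq:goal}.
\end{proof}

\section{Upper bound}\label{sec:upper}

We show that an integral network can be added to a field at its nominal cost, and then that real networks can be replaced by integral ones with a square-root loss.

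Call a tangent field $\uv$ \emph{tame} if there is a finite set $Z$, containing the vertices, such that $\uv$ is locally Lipschitz on $P\setminus Z$, is constant on each $E^b\setminus Z$, and satisfies $|\nabla\uv|\le C_{\uv}/\dist(\cdot,Z)$. Tame fields have finite energy. Trapped areas and turning numbers are defined at each point of $Z$ just as at the vertices, and together they form a charge $q(\uv)$. The next two lemmas adapt the dipole construction of \cite{bcl} and the removal of degree-zero singularities (see \cite{bz}).

\begin{lem}\label{lem:insert}{\bf Insertion.}
Given a tame field $\uv$, an integral network $\Nn$ and $\eps>0$, there is a tame field $\uv'$ with the same edge orientations such that $q(\uv')=q(\uv)+\partial\Nn$ and $E[\uv']\le E[\uv]+\cost\Nn+\eps$.
\end{lem}
\begin{proof}
By induction it suffices to treat one arc. Replace it by a slightly longer broken line, and subdivide at points of $Z$. We may then assume that the open segment avoids $Z$ and lies in the relative interior of its carrier. Use coordinates $(t,y)$ along and across the segment, with $0<t<\ell$. The local cross-section of $P$ is a sector of angle $\alpha$, where $\alpha$ is $2\pi$, $\pi$ or the dihedral angle. Let $s_0=\uv(\ell/2,0)$.

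On the unit sector define
\[
b(re^{i\varphi})=\cos\vartheta(r)\,s_0+\sin\vartheta(r)\,m(\varphi),\qquad0\le\varphi\le\alpha .
\]
Here $m$ runs at constant speed along an arc of length $A$ in the great circle orthogonal to $s_0$. The profile has $\vartheta(1)=0$. As $r$ decreases, it solves $-r\vartheta'=(A/\alpha)|\sin\vartheta|+\delta$ until it reaches $j\pi$, and then it stays constant. The map $b$ is Lipschitz, and its energy is at most
\[
2A\int_0^{j\pi}|\sin\vartheta|\,d\vartheta+\alpha j\pi\delta=4jA+\alpha j\pi\delta .
\]
We choose $j$ and $m$ as follows.
\begin{itemize}
\item For a sphere, $j=1$ and $m$ goes once round the circle, in either direction.
\item For a hemisphere, $j=1$ and $m$ is one of the four oriented half-circles with endpoints on $C^c$. Then $b$ covers $H^c_+$ or $H^c_-$ once, with either orientation.
\item For a pair of lunes, $s_0$ is the edge orientation, $j=2$, and $m$ is the shortest arc from $\pm\nu^c\times s_0$ to $\pm\nu^{c'}\times s_0$. Then $b(0)=s_0$, the signed area is zero, and each side of the sector goes once round its great circle. Equal signs give $A=\theta$ and opposite turning numbers. Unequal signs give $A=\pi-\theta$ and equal turning numbers.
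\end{itemize}
In each case $b$ satisfies the tangent boundary conditions, $4jA=\tau_g$, and both $g$ and $-g$ can be obtained. Fix a small $\delta$.

Define rotations $R(t)$ by $R(\ell/2)=\mathrm{id}$, with angular velocity $\uv\times\partial_t\uv$ evaluated at $(t,0)$. Then $R(t)s_0=\uv(t,0)$. On a face these are rotations about $\nu^c$, and on an edge they are trivial. Let $d(t)=\min(t,\ell-t)$ and $\varrho=\delta'd(t)$. For small $\delta'$, the double cone $|y|\le2\varrho$ meets only those faces which contain the segment, apart from its tips, and within it $\dist(\cdot,Z)$ is bounded below by a multiple of $d(t)$. Put $\uv'=\uv$ outside the double cone, and
\[
\uv'(t,y)=\begin{cases}\uv\big(t,\,2(|y|-\varrho)\,y/|y|\big),&\varrho\le|y|\le2\varrho,\\
R(t)\,b(y/\varrho),&|y|\le\varrho .\end{cases}
\]
This field is tame, with the endpoints added to $Z$, and it has the same edge orientations. On a small sphere about either endpoint, we have reparametrised $\uv$ and inserted one copy of $b$, with opposite orientations at the two ends. So the charge changes by the boundary of the arc.

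The $y$-derivatives in $|y|\le\varrho$ contribute $\ell$ times the energy of $b$. All other derivatives in the double cone are bounded by a multiple of $1/d(t)$, uniformly in $\delta'$. The cross-section has area at most $4\pi\delta'^2d(t)^2$, so their contribution tends to zero with $\delta'$.
\end{proof}

\begin{lem}\label{lem:remove}{\bf Removal.}
Let $\uv$ be tame, and suppose that $q(\uv)$ is supported at the vertices. Then there is a class $h$ with the edge orientations of $\uv$ such that $q(h)=q(\uv)$ and $M(h)\le E[\uv]$.
\end{lem}
\begin{proof}
Let $x\in Z$ be a point other than a vertex, and let $B$ be the part in $P$ of a ball of small radius $r$ about $x$. We extend the values of $\uv$ on the spherical part of $\partial B$ to a Lipschitz tangent field on $B$. If $x$ lies on an edge, extend along the edge by the edge orientation. The turning numbers at $x$ vanish, so we can extend over each flat part of $\partial B$ with values in the corresponding circle. The resulting map on $\partial B$ has degree $\Omega(\{x\})=0$, so it extends over $B$.

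Place a rescaled copy of this extension in a much smaller concentric ball, and make the field constant along rays in the rest of $B$. The new energy in $B$ tends to zero with $r$. Doing this at each such $x$ gives fields which are continuous away from the vertices. By (A), they all belong to one class.
\end{proof}

\begin{lem}\label{lem:round}{\bf Rounding.}
Every integral charge $q$ supported at the vertices bounds an integral network of cost at most $\|q\|+C(\|q\|+1)^{1/2}$.
\end{lem}
\begin{proof}
Put $N=\|q\|+1$. We use the following device twice. Suppose a measure sits on the nodes of a finite rooted tree, whose branches are segments of total length $\ell$. Working from the leaves, pass the fractional part of the mass at each node to its parent. The result is integer-valued except at the root, and differs from the original measure by at most $\ell$ in the norm $L$.

\smallskip\noindent{\em Step 0: a nearly optimal network.}
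Choose a network with boundary $q$ and cost at most $N$, and write $q=\sum_gg\mu_g$ accordingly. The measure $\mu_{g_0}$ vanishes in the interior of $P$, because $q$ does. So we may assume that all sphere arcs have their endpoints on $\partial P$. Replace each sphere arc lying in a face $F^c$ by arcs of types $g_{c+}$ and $g_{c-}$. This changes neither boundary nor cost, and we redefine the $\mu_g$ to match.

Let the remaining sphere arcs have weights $w_j>0$, lengths $\ell_j$, and endpoints $x_j\in F^c$ and $y_j\in F^{c'}$, where $c,c'$ depend on $j$. With $d^c$ the distance to the plane of $F^c$, put
\[
R_j=d^{c'}(x_j)+d^c(y_j),\qquad0<R_j\le2\ell_j .
\]
There is a constant $C_1$ such that, if $R_j<1/C_1$, then $F^c\cap F^{c'}$ is nonempty and both endpoints are within $C_1R_j$ of it. To see this, write each endpoint as a convex combination of vertices, and note that $d^c+d^{c'}$ is positive at the vertices outside $F^c\cap F^{c'}$.

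\smallskip\noindent{\em Step 1: few spheres are close to the edges.}
For small $r$, apply the map $\rho$ of Lemma~\ref{lem:collapse}, with $\eps=C_1r$, to the endpoints of all arcs. This gives another network with boundary $q$, in which each length has grown by a factor of at most $1+Cr$. A sphere arc with $R_j\le r$ has new length at most
\[
(1+Cr)\ell_j-R_j^2/8\ell_j .
\]
Indeed, if $F^c\cap F^{c'}$ is a vertex, the new length is zero. If it is an edge, then the component of $y_j-x_j$ orthogonal to it has length at least $R_j/2$, and (c) applies.

The new cost is at least $\|q\|=N-1$. Hence $\sum_{R_j\le r}w_jR_j^2/\ell_j\le C(rN+1)$. For $r$ bounded away from zero the same inequality follows from $R_j\le2\ell_j$. Since $\sum w_j\ell_j\le N$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:decay}
\sum_{R_j\le r}w_jR_j\le CNr^{1/2}\qquad(r\ge1/N).
\end{equation}

\smallskip\noindent{\em Step 2: faces.}
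Say that a measure on a face $F$ can be \emph{rounded with error $\eps$} if it is within $L$-distance $\eps$ of the sum of an integer-valued measure on $F$ and a measure on $\partial F$. Suppose $\mu$ has total variation $m$ and lies in the strip $\{x\in F:\dist(x,\partial F)\le r\}$, where $r\le C$. We claim that it can be rounded with error $C(rm)^{1/2}$.

If $rm\le1$, move $\mu$ to $\partial F$. Otherwise take a square grid of side $s=(r/m)^{1/2}<r$. The strip is connected and meets $O(r/s^2)$ squares. Gather the mass in each square at one point of the strip, and join these points by a tree with branches of length $O(s)$ and root on $\partial F$. The total error is $O(ms+r/s)$, which proves the claim.

Now consider the restriction of $\mu_{g_0}$ to the interior of $F$. The endpoints of arcs with $R_j\le1/N$ can be moved to $\partial F$ with error $CN^{1/2}$, by \eqref{eq:decay}. Next let $r=2^k/N\le C$, with $k\ge1$. The endpoints of arcs with $r/2<R_j\le r$ are within $Cr$ of $\partial F$, and by \eqref{eq:decay} their total weight is at most $CNr^{-1/2}$. They can therefore be rounded with error $CN^{1/2}r^{1/4}$. Summing over $k$, we find that the whole restriction can be rounded with error $CN^{1/2}$.

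In the interior of $F^c$ the charge $q$ vanishes, so $\mu_{g_{c+}}=\mu_{g_{c-}}=-\mu_{g_0}$ there. The same conclusion thus holds for the hemispheres.

\smallskip\noindent{\em Step 3: edges.}
Each $\mu_g$ is now within $CN^{1/2}$ of the sum of an integer-valued measure and a measure on the union of the edges in the carrier of $g$. This union is connected, and the second measure has integer total mass. A spanning tree, with the atoms among its nodes, rounds it with error $O(1)$. We obtain integer-valued measures $\tilde\mu_g$ of mass zero with $L(\mu_g-\tilde\mu_g)\le CN^{1/2}$.

Minimal connections for the $\tilde\mu_g$ form an integral network of cost at most $N+CN^{1/2}$. The remaining charge $\sum_gg(\mu_g-\tilde\mu_g)=q-\sum_gg\tilde\mu_g$ is integral and has norm at most $CN^{1/2}$. By Lemma~\ref{lem:dual}, it bounds an integral network of cost at most $CN^{1/2}$.
\end{proof}

\begin{thm}\label{thm:upper}
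$M(h)\le\Phi(h)+C(1+\Phi(h)^{1/2})$.
\end{thm}
\begin{proof}
For each of the finitely many sets of edge orientations which occur, fix a tame field that is singular only at the vertices, using (A). Let $\nv_0$ be the one with the edge orientations of $h$. Then $q=q(h)-q(\nv_0)$ is integral, and $\|q\|\le\Phi(h)+C$. Insert the network of Lemma~\ref{lem:round} into $\nv_0$, and apply Lemma~\ref{lem:remove}. By (A), the class obtained is $h$.
\end{proof}

\section{Optimality of the error term}\label{sec:sharp}

Where a sphere meets a face and splits into two hemispheres, a smooth field can do better than the network. The trial field below was suggested by the right-angle scattering of two lumps in the $\mathbb{CP}^1$ model \cite{ward}.

\begin{lem}\label{lem:junction}{\bf Junction.}
Regard $z=0$ as a face $F^c$ of the half-space $z\ge0$, and let $s_0\in C^c$. Let $\Nn$ consist of an arc $g_{c+}$ from $(-1,0,0)$ to $0$, an arc $g_{c-}$ from $(1,0,0)$ to $0$, and an arc $g_0$ from $0$ to $(0,0,1)$. There is a tame field $\uv$ on the half-space, equal to $s_0$ outside a compact set, such that $q(\uv)=\partial\Nn$ and
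\[
E[\uv]<16\pi=\cost\Nn .
\]
\end{lem}
\begin{proof}
Identify $S^2$ with $\mathbb C\cup\{\infty\}$ by an orientation-preserving stereographic projection, so that $s_0=\infty$ and $H^c_-$ is the upper half-plane. Consider the field
\[
Q=y\,(x^2+y^2+z^2)^{1/2}+ixz .
\]
It is real on $z=0$, and hence tangent. With $a^2=x^2+y^2$ and $b^2=y^2+z^2$, we have $|Q|=ab$ and $|\nabla Q|^2=2(a^2+b^2)$. So the energy density is
\[
\frac{4|\nabla Q|^2}{(1+|Q|^2)^2}=\frac{8(a^2+b^2)}{(1+a^2b^2)^2}.
\]
For $x\neq0$, integrate first in $z$ and then put $w=ay$, noting that $dw/dy=a+y^2/a$. This gives
\[
J(x):=\iint_{\Rr^2}\frac{a^2\,dy\,dz}{(1+a^2b^2)^2}=\frac\pi2\int_\Rr\frac{a\,dy}{(1+a^2y^2)^{3/2}}<\frac\pi2\int_\Rr\frac{dw}{(1+w^2)^{3/2}}=\pi .
\]
Let $K=[-R,R]^2\times[0,R]$, with $R\ge1$. The density is even in $z$ and symmetric in $x$ and $z$, so the energy in $K$ is at most
\begin{equation}\label{eq:gain}
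8\int_{-R}^RJ\,dx\le16\pi R-c_0,\qquad c_0=8\int_{-1}^1(\pi-J)\,dx>0 .
\end{equation}

It remains to cut the field off. Compose it with the map of $S^2$ which collapses the cap of radius $R^{-3/2}$ about $s_0$ and stretches the rest of each meridian uniformly. This map preserves $C^c$ and is $(1+O(R^{-3/2}))$-Lipschitz, so it adds $O(R^{-1/2})$ to \eqref{eq:gain}. The new field $U$ equals $s_0$ where $|Q|\ge2R^{3/2}$. For large $R$, on the five sides of $K$ other than $z=0$, it therefore differs from $s_0$ only within distance $2R^{1/2}$ of the points $(\pm R,0,0)$ and $(0,0,R)$.

Over each of these two half-discs, and over the disc, erect a cone of height $1/R$. Extend $U$ into it so as to be constant along rays from the apex, and put $U=s_0$ in the rest of the half-space. If $Y$ is the position in the base relative to its centre, then $|\nabla U|^2\le CR^2(1+R^2|Y|^2)^{-2}$ on the base. The energy in the cone is thus at most
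\[
C\int_{|Y|\le R}\big(R^{-1}+R|Y|^2\big)\frac{R^2\,d^2Y}{(1+R^2|Y|^2)^2}=O(R^{-1}\log R).
\]
For large $R$, the total energy is less than $16\pi R$.

Orient the sides of $K$ by the outward normal. On $x=\pm R$, the field $U$ covers $H^c_\mp$ once positively, and on $z=R$ it covers $S^2$ once negatively. The charges at the three apices have the opposite signs, so they are $-g_{c\mp}$ and $g_0$. Rescaling by the factor $1/(R+1/R)$ gives $\uv$.
\end{proof}

To exploit this gain many times, we need an optimal network whose junction can move freely in two dimensions.

\begin{thm}\label{thm:sharp}
Let $P$ be the octagonal prism
\[
|x|\le10,\qquad|y|\le10,\qquad|x|+|y|\le11,\qquad0\le z\le1 .
\]
There are classes $h_N$ and a constant $c>0$ such that $\Phi(h_N)=200\pi N+O(1)$ and, for all large perfect squares $N$,
\[
M(h_N)\le\Phi(h_N)-cN^{1/2}.
\]
\end{thm}
\begin{proof}
Label the bottom and top faces $B$ and $T$, and the faces $x=\pm10$ and $y=\pm10$ by $X_\pm$ and $Y_\pm$.

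\smallskip\noindent{\em Step 1: a potential.}
With $f(t)=(|t|-9)_+$, put
\[
\xi=\min\big(\max(z,f(y)),\,1-f(x)\big).
\]
This function is $1$-Lipschitz. It equals $f(y)$ on $B$, $1-f(x)$ on $T$, $0$ on $X_\pm$ and $1$ on $Y_\pm$.

On $B$, the function equal to $x$ for $|y|\le1$ and to $0$ for $|y|\ge9$ is $1$-Lipschitz. This is because $|x|\le2$ on the second set, and $x^2\le(|x|-2)_+^2+64$ for $|x|\le10$. Let $\eta^B$ be a $1$-Lipschitz extension of it to $B$. Put $\eta^T(x,y)=\eta^B(y,x)$, $\eta^{X_\pm}=y$, $\eta^{Y_\pm}=x$, and $\eta=0$ on the other four faces.

Each face is divided into convex pieces on which either $\xi$ or $\eta$ is constant, so (ii) holds. On vertical edges all the $\eta$'s are constant. On a horizontal edge $\theta=\pi/2$, and one of the two $\eta$'s is constant while the other is $1$-Lipschitz. So (iii) holds, and $p$ is admissible.

\smallskip\noindent{\em Step 2: a family of optimal networks.}
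For $|x_0|,|y_0|<1$, let $\Nn(x_0,y_0)$ consist of the following arcs, each with weight one and taken for both choices of sign:
\begin{itemize}
\item on the edge $x=\mp10$, $z=0$: type $g_{X_\mp+}$ from $y=-1$ to $y=y_0$, and type $g_{X_\mp+}-g_{B\pm}$ from $y=y_0$ to $y=1$;
\item type $g_{B\pm}$ from $(\mp10,y_0,0)$ to $(x_0,y_0,0)$;
\item a single sphere from $(x_0,y_0,0)$ to $(x_0,y_0,1)$;
\item type $g_{T\pm}$ from $(x_0,y_0,1)$ to $(x_0,\pm10,1)$;
\item on the edge $y=\pm10$, $z=1$: type $g_{Y_\pm+}-g_{T\pm}$ from $x=-1$ to $x=x_0$, and type $g_{Y_\pm+}$ from $x=x_0$ to $x=1$.
\end{itemize}
The differences of hemispheres here are pairs of lunes, of tension $4\pi$. The boundary $q$ of this network is supported at the vertices and does not depend on $(x_0,y_0)$. The cost is $8\pi+4\pi(40+8)=200\pi$. For every arc, the pairing of its boundary with $p$ equals its cost. Hence $\|q\|=200\pi$.

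\smallskip\noindent{\em Step 3: many junctions.}
Fix a tame field $\nv_0$, singular only at the vertices. After composing it with a radial collapse, we may assume that it is constant on the half-ball of radius $\half$ about the origin. Let $h_N$ be the class with the edge orientations of $\nv_0$ and charge $q(\nv_0)+Nq$, which exists by Lemmas~\ref{lem:insert} and~\ref{lem:remove}. Then $\Phi(h_N)=200\pi N+O(1)$.

Take $N$ points $(x_0,y_0)$ forming a square grid of spacing $\frac14N^{-1/2}$, centred at the origin. At each of them, paste in a copy of the field of Lemma~\ref{lem:junction}, scaled by $\ell=c_1N^{-1/2}$. If $c_1$ is small, the copies are disjoint and lie in the half-ball. Each has energy $(16\pi-c_2)\ell$, with $c_2>0$ fixed, and takes the place of a part of $\Nn(x_0,y_0)$ which costs $16\pi\ell$. Insert the remaining parts of the $N$ networks by Lemma~\ref{lem:insert}, and apply Lemma~\ref{lem:remove}. We obtain
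\[
M(h_N)\le E[\nv_0]+200\pi N-c_1c_2N^{1/2}.\qedhere
\]
\end{proof}

\begin{rem}
No other norm of the invariants can approximate $M$ on this prism with error $o(\Phi^{1/2})$. By Theorem~\ref{thm:main} it would take the value $200\pi$ on $q$, and so it would equal $200\pi N+O(1)$ on $h_N$.
\end{rem}

\section{Discussion}\label{sec:disc}

We can now say how accurate the earlier bounds are. Part (a) below shows that the bound of \cite{mrz04} is correct up to an additive constant when the kink numbers are bounded. Part (b) extends the comparison in \cite{mrz08} from rectangular prisms to all convex polyhedra. Part (c) shows that \eqref{eq:old} is not asymptotically sharp, even on a cube.

\begin{cor}
\begin{itemize}
\item[(a)] On every $P$, $0\le M(h)-8\pi L(\sum_a\Omega^a\delta_{v^a})\le C(1+\max|\kappa^{ac}|)$.
\item[(b)] On every $P$, $E^-(h)\le M(h)\le CE^-(h)$.
\item[(c)] On a rectangular prism with sides $L_x,L_y,L_z$, there are classes $h_N$ with
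\[
M(h_N)/E^-(h_N)\to1+(L_x^2+L_y^2)^{1/2}/L_z .
\]
\end{itemize}
\end{cor}
\begin{proof}
The left-hand inequalities in (a) and (b) are those of \cite{mrz04} and \cite{mrz08}. For the rest of (a), use the network of \eqref{eq:crude} in the proof of Theorem~\ref{thm:upper}.

For (b), let $w=\max|w^{a\sigma}|$, so that $|\Omega^a|\le w\le CE^-$. Across a generic point of $C^c$, the degree $w^{a\sigma}$ jumps by the signed number of times that $\nv(\partial S^a\cap F^c)$ passes through that point. As $\kappa^{ac}$ is not an integer, both of its neighbouring integers occur as such jumps. Hence $w\ge1$ and $|\kappa^{ac}|\le2w$. By Lemma~\ref{lem:dual} and Theorem~\ref{thm:upper}, $M\le Cw$.

For (c), let $B$ and $T$ be the faces $z=0$ and $z=L_z$. Let $o$ and $o'$ be opposite corners of $B$, at distance $d$, and let $t$ be the unit vector from $o$ to $o'$. Take an arc $g_{B-}$ from $o$ to $o'$, a sphere up the vertical edge at $o'$, and an arc $g_{T+}$ back to the corner above $o$. Let $q$ be the boundary of this network. The potential with $\xi=z$, $\eta^B=\eta^T=-t\cdot(x,y,z)$ and all other $\eta$'s zero is admissible, and it shows that $\|q\|=8\pi(d+L_z)$.

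Insert $N$ copies of the network into a fixed field to obtain $h_N$. Then $M(h_N)/N\to8\pi(d+L_z)$. Since $H^B_-=H^T_+$, each copy carries the sectors of this hemisphere from $o$ to the corner above it, and the other sectors from $o'$ to the corner above it. So $E^-(h_N)=8\pi L_zN+O(1)$.
\end{proof}

Some questions remain. Unlike the earlier bounds, $\Phi$ is not presented as a finite linear programme, although every admissible potential bounds it from below and every network bounds it from above. Theorem~\ref{thm:sharp} shows that the square-root term is needed in the lower bound, but we do not know whether it is needed in the upper bound. Finally, our results do not decide for which classes the infimum $M(h)$ is attained, a question also raised in \cite{mrz04}.

\end{document}
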